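\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,times}

\def \RR {\mathbb R}
\def \EE {\mathbb E}
\def \PP {\mathbb P}
\def \eps {\varepsilon}
\def \usigma {\underline{\sigma}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{inequality}[theorem]{Inequality}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Gaussian observations and the Eldan--Klartag inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, elementary proof of the inequality $L_n \leq C \sigma_n$
of Eldan and Klartag, which bounds the isotropic constant by the thin shell
constant. It consists of a change of variables, a differentiation in one
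real parameter, and the inequalities of Jensen and Cauchy--Schwarz. It uses
no reverse Santal\'o inequality, stochastic calculus or optimal transport.
The sharper form of the inequality, in terms of third moments, is also
recovered.
\end{abstract}

\section{Introduction}
\label{sec1}

The size of a convex body can be measured by its volume or by its second
moments. For almost forty years it was not known whether the two
measurements are comparable in high dimensions. The problem goes back to
Bourgain \cite{bou}, and its geometric form is the following:

\begin{question}
Does every convex body of volume one in $\RR^n$ have a hyperplane section
of $(n-1)$-dimensional volume at least $c$, with $c > 0$ independent of the
body and of $n$? \label{slicing}
\end{question}

Following Ball \cite{ball}, we work with densities rather than bodies. A
probability density $f$ on $\RR^n$ is {\it log-concave} if
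$\log f : \RR^n \rightarrow [-\infty, \infty)$ is concave. It is {\it
isotropic} if it has mean zero and identity covariance matrix. The same
words are applied to the corresponding measure and random vector. Put
$$ L_n = \sup_f f(0)^{1/n}, \qquad \qquad
\sigma_n^2 = \sup_X \EE \left( |X| - \sqrt{n} \right)^2, $$
where $f$ and $X$ range over the isotropic, log-concave densities and
random vectors in $\RR^n$. Question \ref{slicing}, the slicing problem,
amounts to the boundedness of $L_n$ (see \cite{ball, MP}). The boundedness
of $\sigma_n$ is the thin shell problem, which comes from \cite{ABP, BK}.
Klartag and Lehec settled both in the affirmative \cite{KL1, KL2}, building
on a bound of Guan \cite{guan}.

\medskip This note is concerned with the link between the two problems,
found by Eldan and Klartag \cite{EK}:

\begin{inequality} There is a universal constant $C > 0$ such that
$$ L_n \leq C \sigma_n \qquad \qquad (n \geq 1). $$ \label{main}
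\end{inequality}

The proof in \cite{EK} passes to centrally-symmetric bodies, puts a
Riemannian metric on the space of exponential tilts, and estimates the
volume of its balls by results that rest on the reverse Santal\'o
inequality. Brazitikos and E.~Milman \cite{BM} found a second proof. They
use centered gaussian tilts to get a small-ball estimate, and conclude with
an argument of Brazitikos \cite{bra}, which again invokes the reverse
Santal\'o inequality.

\medskip Since $\sigma_n$ is bounded from below, Inequality \ref{main} also
follows from any solution of the slicing problem, and two short solutions
have appeared recently. That of Klartag and Lehec \cite{KL3} combines
It\^o calculus along Eldan's stochastic localization \cite{eldan} with an
anisotropic form of the thin shell theorem of Chen and Klartag \cite{CK}.
That of Kipp and E.~Milman \cite{KM} differentiates the Monge--Amp\`ere
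equation of the Brenier map, and relies on Caffarelli's regularity and
contraction theorems.

\medskip Our proof needs none of these tools, but it is close to \cite{KL3}
and \cite{BM}, and each of them contains one of its steps. Lemma
\ref{lem_volume} is a version for densities of the change of variables in
\cite{KL3}. The computation in Lemma \ref{lem_det} is made in
\cite[Section 3]{BM} for centered gaussian tilts, and its differential form
for linear tilts is in \cite{EK}. What is new here is the way the two are
joined. We connect a measure to its conditional law, given a gaussian
observation, by a straight segment of log-densities. Along this segment the
ordinary thin shell constant controls the determinant of the covariance,
and the average cost of the segment can be computed exactly (Lemma
\ref{lem_cost}).

\medskip Two relatives of $\sigma_n$ will be used. With $X$ ranging as
before, set
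$$ \tau_n^2 = \frac{1}{n} \sup_X \Var(|X|^2), \qquad \qquad
\usigma_n = \frac{1}{\sqrt{n}} \sup_X \left| \EE X |X|^2 \right|. $$
The following comparison is in \cite{EK}, where it is derived from Paouris'
theorem. We give an elementary proof below.

\begin{lemma} For all $n \geq 1$ we have
$\ 2 \leq \usigma_n \leq \tau_n \leq C \sigma_n \leq \tilde{C} \sqrt{n}$.
\label{lem_compare}
\end{lemma}

We shall prove Inequality \ref{main} in the explicit form
$L_n \leq 3 \tau_n$. Section \ref{sec2} describes the gaussian observation,
and Section \ref{sec3} completes the proof. Eldan and Klartag also obtained
the sharper bound $L_n \leq C \usigma_n$. It requires one further device,
and is proven afterwards as Proposition \ref{prop_third}.

\medskip Throughout, $C, \tilde{C}$ are positive universal constants that
may change from line to line. We write $\Cov$ for the covariance matrix of
a measure or a random vector, and $\cov(\cdot, \cdot)$ for the covariance
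of two random variables. Three classical facts about log-concavity are
taken for granted. First, a log-concave density is bounded and has moments
of all orders. Second, the image of a log-concave random vector under a
surjective affine map is log-concave (Pr\'ekopa \cite{pre}). Third, if $X$
is log-concave, $R > 0$ and $p = \PP(|X| > R) < 1$, then Borell's lemma
\cite{bor} states that
\begin{equation}
\PP(|X| > r R) \leq p \left( \frac{p}{1-p} \right)^{(r-1)/2}
\qquad \qquad (r \geq 1). \label{eq_borell}
\end{equation}

\section{A gaussian observation of a log-concave measure}
\label{sec2}

Fix an isotropic, log-concave probability measure $\mu$ on $\RR^n$ with
density $f$, and a number $\eps > 0$. Let $X$ have law $\mu$, let $Z$ be an
independent standard gaussian vector in $\RR^n$, and set
$$ Y = \eps X + Z, \qquad \qquad g_y(x) = -\frac{|y - \eps x|^2}{2}
\qquad (x, y \in \RR^n). $$
The pair $(X,Y)$ has density $(2 \pi)^{-n/2} e^{g_y(x)} f(x)$. Hence the
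density of $Y$ is at most $(2 \pi)^{-n/2}$, and the conditional law of $X$
given $Y = y$ is the probability measure $\mu_y$ with density proportional
to $e^{g_y} f$.

\medskip The first lemma says that $f(0)$ can be large only if the
observation changes the determinant of the covariance considerably.

\begin{lemma} We have
$$ f(0)^{1/n} \leq \frac{e}{\sqrt{2 \pi} \, \eps} \,
\exp \left( \frac{1}{n} \, \EE \left| \log \det \Cov(\mu_Y) \right| \right). $$
\label{lem_volume}
\end{lemma}

\emph{Proof:} We may assume that $f(0) > 0$ and that the expectation is
finite. Let $a(y)$ be the barycenter of $\mu_y$. The gaussian factor allows
differentiation under the integral sign, which shows that $a$ is smooth
with Jacobian matrix $\eps \Cov(\mu_y)$. This matrix is positive-definite,
so $(a(y) - a(y')) \cdot (y - y') > 0$ for $y \neq y'$, and $a$ is
injective. The substitution $x = a(y)$ and the bound on the density of $Y$
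give
$$ 1 \geq \int_{\RR^n} f(a(y)) \, \eps^n \det \Cov(\mu_y) \, dy
\geq (\sqrt{2 \pi} \, \eps)^n \, \EE \left[ f(a(Y)) \det \Cov(\mu_Y) \right]. $$
Since $\log f$ is concave and $a(Y) = \EE(X | Y)$, Jensen's inequality
yields $\EE \log f(a(Y)) \geq \EE \log f(X)$. Taking logarithms above and
using Jensen's inequality again,
\begin{equation}
0 \geq n \log (\sqrt{2 \pi} \, \eps) + \EE \log f(X)
+ \EE \log \det \Cov(\mu_Y). \label{eq_entropy}
\end{equation}
It remains to recall why $\EE \log f(X) \geq \log f(0) - n$. For
$0 < \lambda < 1$, integrate the inequality
$f(\lambda x) \geq f(x)^{\lambda} f(0)^{1 - \lambda}$ over $\RR^n$ to get
$$ \lambda^{-n} \geq \EE \left[ \left( f(0) / f(X) \right)^{1 - \lambda} \right]
\geq \exp \big( (1 - \lambda) \left( \log f(0) - \EE \log f(X) \right) \big). $$
Take logarithms, divide by $1 - \lambda$ and let $\lambda \rightarrow 1$.
\hfill $\square$

\medskip Next we measure how far $\mu_y$ is from $\mu$, by means of
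$$ J(y) = \int_{\RR^n} g_y \, d \mu_y - \int_{\RR^n} g_y \, d \mu
\qquad \qquad (y \in \RR^n). $$

\begin{lemma} We have $\ \EE J(Y) = \eps^2 n$. \label{lem_cost}
\end{lemma}

\emph{Proof:} Let $X'$ be a copy of $X$, independent of $(X,Z)$. Then
$$ \EE J(Y) = \EE g_Y(X) - \EE g_Y(X')
= \frac{\EE |Z + \eps (X - X')|^2 - \EE |Z|^2}{2} = \eps^2 n. $$
\hfill $\square$

\medskip \emph{Remark.} Changing variables by the barycenter of a tilted
measure is a technique that Klartag \cite{K06} applied to the slicing
problem. For uniform measures on convex bodies, (\ref{eq_entropy}) is in
\cite{KL3}, with a better constant. The underlying formula for the entropy
of a conditional expectation appears in Atalik, K\"ose and Gastpar
\cite{AKG}. Our use of the concavity of $\log f$ follows Yu's comparison of
entropies in the convex order \cite{yu}, and the last step of Lemma
\ref{lem_volume} is standard, see \cite[Proposition I.2]{BoMa}.

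\section{Inequalities}
\label{sec3}

\emph{Proof of Lemma \ref{lem_compare}:} Let $X$ be isotropic and
log-concave in $\RR^n$, and put $p = \PP(|X| > 2 \sqrt{n})$. Markov's
inequality gives both $p \leq 1/4$ and $p \leq \sigma_n^2 / n$. By
(\ref{eq_borell}), $\PP(|X| > 2 r \sqrt{n}) \leq 3^{-(r-1)/2} p$ for
$r \geq 1$. Therefore
$$ \EE |X|^4 1_{|X| > 2 \sqrt{n}} \leq 16 n^2 p
\left( 1 + \int_1^{\infty} 4 r^3 \, 3^{-(r-1)/2} dr \right)
\leq C n \sigma_n^2. $$
The quantity $(|X|^2 - n)^2$ is at most $|X|^4$ when $|X| > 2 \sqrt{n}$,
and at most $9 n (|X| - \sqrt{n})^2$ otherwise. Hence
$\tau_n \leq C \sigma_n$.

\medskip The other bounds are immediate. Expanding the square gives
$\sigma_n^2 \leq 2n$. For a unit vector $\theta$, the Cauchy--Schwarz
inequality gives $\EE (X \cdot \theta) |X|^2 \leq \sqrt{\Var(|X|^2)}$, so
$\usigma_n \leq \tau_n$. Finally, if the coordinates of $X$ are independent
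centered exponential variables of variance one, then
$\EE X |X|^2 = (2, \ldots, 2)$, so $\usigma_n \geq 2$. \hfill $\square$

\medskip We return to the notation of Section \ref{sec2}. The next lemma is
where the thin shell constant enters.

\begin{lemma} For every $y \in \RR^n$ we have $J(y) \geq 0$ and
$$ \left| \log \det \Cov(\mu_y) \right| \leq \tau_n \sqrt{n J(y)}. $$
\label{lem_det}
\end{lemma}

\emph{Proof:} Write $g = g_y$. For $0 \leq s \leq 1$, let $X_s$ be a random
vector with density proportional to $e^{s g} f$. It is log-concave because
$g$ is concave. The law of $X_0$ is $\mu$ and that of $X_1$ is $\mu_y$.
Since $g \leq 0$ and $\mu$ has moments of all orders, for any polynomial
$P$ we may differentiate under the integral sign:
\begin{equation}
\frac{d}{ds} \EE P(X_s) = \cov \big( P(X_s), g(X_s) \big).
\label{eq_diff}
\end{equation}
Put $v(s) = \Var g(X_s)$. The choice $P = g$ shows that
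\begin{equation}
\int_0^1 v(s) \, ds = J(y). \label{eq_energy}
\end{equation}
Now let $b_s = \EE X_s$, $A_s = \Cov(X_s)$ and $\Psi(s) = \log \det A_s$.
By (\ref{eq_diff}), the $(i,j)$ entry of the derivative $A_s'$ is the
covariance of $(X_s - b_s)_i (X_s - b_s)_j$ with $g(X_s)$. Indeed, the
terms that come from differentiating $b_s$ contain the factor
$\EE (X_s - b_s) = 0$. Thus, with $W_s = A_s^{-1/2} (X_s - b_s)$,
\begin{equation}
\Psi'(s) = \Tr \left( A_s^{-1} A_s' \right)
= \cov \big( |W_s|^2, g(X_s) \big). \label{eq_psi}
\end{equation}
The vector $W_s$ is isotropic and log-concave, so by the Cauchy--Schwarz
inequality,
\begin{equation}
|\Psi'(s)| \leq \tau_n \sqrt{n \, v(s)}. \label{eq_speed}
\end{equation}
As $\Psi(0) = 0$, the lemma follows by integrating over $[0,1]$ and using
$\int_0^1 \sqrt{v} \leq ( \int_0^1 v )^{1/2} = \sqrt{J(y)}$.
\hfill $\square$

\medskip \emph{Proof of Inequality \ref{main}:} By Lemma \ref{lem_det} and
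Lemma \ref{lem_cost},
$$ \EE \left| \log \det \Cov(\mu_Y) \right| \leq
\tau_n \sqrt{n \, \EE J(Y)} = \eps \tau_n n. $$
Choose $\eps = 1 / \tau_n$. Lemma \ref{lem_volume} gives
$f(0)^{1/n} \leq e^2 \tau_n / \sqrt{2 \pi} \leq 3 \tau_n$. Hence
$L_n \leq 3 \tau_n \leq C \sigma_n$, by Lemma \ref{lem_compare}.
\hfill $\square$

\medskip The main result is now proven. For the sharper form, only
(\ref{eq_speed}) has to be improved. The parameter $\usigma_n$ controls the
covariance of $|W_s|^2$ with linear functions, while $g$ is quadratic. We
therefore add a coordinate and pass to the epigraph of $-sg$.

\begin{proposition} For all $n \geq 1$ we have $L_n \leq C \usigma_n$.
\label{prop_third}
\end{proposition}

\emph{Proof:} Keep the notation of the proof of Lemma \ref{lem_det}, and
fix $0 < s \leq 1$. Let $\xi$ be a standard exponential variable,
independent of $X_s$, and put $S = \xi - s g(X_s)$. The density of
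$(X_s, S)$ at $(x,u)$ is proportional to
$f(x) e^{-u} 1_{u \geq -s g(x)}$, which is log-concave. Set
$U = (S - \EE S) / \sqrt{\Var S}$, and write $W = W_s$. By (\ref{eq_psi}),
$$ \EE \, U |W|^2 = -\frac{s \Psi'(s)}{\sqrt{1 + s^2 v(s)}}. $$
Choose orthonormal coordinates in which the first $n-1$ entries of the
vector $\EE \, U W$ vanish, and write $W = (w_1, \ldots, w_n)$. Then
$V = (w_1, \ldots, w_{n-1}, U)$ is isotropic in $\RR^n$. It is
log-concave, being an affine image of $(X_s, S)$. Likewise, $w_n$ and $U$
are isotropic and log-concave in $\RR$. From
$|W|^2 = |V|^2 + w_n^2 - U^2$, the Cauchy--Schwarz inequality and Lemma
\ref{lem_compare},
$$ \left| \EE \, U |W|^2 \right| \leq \sqrt{n} \, \usigma_n + 2 \tau_1
\leq C \sqrt{n} \, \usigma_n. $$
Consequently,
\begin{equation}
|\Psi'(s)| \leq C \sqrt{n} \, \usigma_n \left( \sqrt{v(s)} + \frac{1}{s} \right).
\label{eq_speed2}
\end{equation}
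Let $\delta = \min \{ 1, \usigma_n / \sqrt{n} \}$. On $[0, \delta^2]$ use
(\ref{eq_speed}) with $\tau_n \leq C \sqrt{n}$, and on $[\delta^2, 1]$ use
(\ref{eq_speed2}). In view of (\ref{eq_energy}),
$$ |\Psi(1)| \leq C n \delta \sqrt{J(y)} + C \sqrt{n} \, \usigma_n
\left( \sqrt{J(y)} + 2 \log \frac{1}{\delta} \right)
\leq \tilde{C} \usigma_n \sqrt{n J(y)} + \tilde{C} n, $$
since $\log (1 / \delta) \leq \sqrt{n} / \usigma_n$. Take
$\eps = 1 / \usigma_n$. Lemma \ref{lem_cost} then gives
$\EE | \log \det \Cov(\mu_Y) | \leq 2 \tilde{C} n$, and Lemma
\ref{lem_volume} completes the proof. \hfill $\square$

\medskip \emph{Remark.} The quantity $J(y)$ is the symmetrized relative
entropy between $\mu$ and $\mu_y$, and $\mu_Y$ is distributed as the
stochastic localization of $\mu$ at time $\eps^2$. Following the Brownian
path from $\mu$ to $\mu_Y$, as in \cite{KL3}, produces an It\^o term that
involves the whole tensor of third moments. The straight segment has no
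such term, which is why $\Var(|X|^2)$ suffices. We do not bound $\sigma_n$
itself here. Together with the estimate $\tau_n^2 \leq 8$ from \cite{CK},
our inequality gives $L_n < 8.5$. The numerical constants in
\cite{KL3, KM} are better, and the optimal one is announced in \cite{OAI}.

\end{document}
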